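# Non-thermal fixed points without a scaling hypothesis: Existence of the scaling solution and bounds on bi-directional transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents of the non-thermal fixed point of a multicomponent Bose gas are usually found by inserting a scaling ansatz into a kinetic equation and counting powers. Here we remove the ansatz. We study the isotropic wave-Boltzmann equation in three dimensions with the large-$N$ effective coupling, whose bubble is evaluated on an exponential coherence function with a self-consistently determined length. We prove that this equation has an exact particle-conserving scaling solution with $\alpha=3/2$ and $\beta=1/2$, a finite plateau at zero momentum, and tail exponent $\kappa=4$. We then show that every solution starting from a box-like distribution displays the exponents $\beta=1/2$, $\kappa=4$ and $\beta'=-1/2$. The upper and lower bounds expressing this differ by a factor of order $(\ln t)^{1/2}$. For the universal coupling without infrared cutoff, and initial data with an exponential edge, they differ only by a constant.

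## I. Introduction

An isolated Bose gas quenched far from equilibrium can enter a stage in which its momentum distribution merely rescales, $n(k,t)=t^\alpha f_S(t^\beta k)$. Such non-thermal fixed points [1,2] have been observed in several cold-atom experiments [3–5], and the speed at which coherence spreads near them has been found to be universal [6]. Reference [7] gives a recent review.

The overview by Schmied, Mikheev and Gasenzer [8] presents the analytical theory, which rests on a resummed kinetic equation [2,9,10] and a low-energy effective theory [11]. For quadratic dispersion in $d=3$, it predicts that particles move to the infrared with $\alpha=3/2$ and $\beta=1/2$, while energy moves to the ultraviolet with $\beta'=-1/2$. A power law $k^{-\kappa}$ with $\kappa=4$ connects the two regions.

These values follow from power counting once a scaling form is assumed. Later work has treated stability and prescaling [12,13], stationary cascades [14], and, numerically, quenches across the condensation transition [15]. To our knowledge, the evidence that the resummed equation has an infrared scaling solution, and that a quench leads to its exponents, is numerical [10,15]. The issue is not a formality. With the bare coupling, smooth solutions can blow up and form a condensate in finite time [16].

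In this article we settle both questions for the kinetic theory of Refs. [8,9]. As there, the bubble is evaluated on a one-parameter form of the distribution. We fix the parameter self-consistently and assume nothing about the shape of the evolving distribution in the scattering integral.

Some of our tools come from the theory of the bare equation. Monotonicity under convex test functions, and the special role of distributions concentrated at one energy, are known from the work of Escobedo and Velázquez [16], see also Lu [17]. Kierkels and Velázquez constructed scaling solutions of a quadratic equation describing the late stage of the bare problem [18]. Obtaining a profile from a truncated stationary problem is a standard strategy in coagulation theory [19]. The new ingredients are a strict flux inequality due to the momentum dependence of the coupling, the analysis of the plateau, and a quantitative instability of thin energy shells.

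Section II defines the kinetic theory and states the results. Section III collects properties of the scattering integral. We construct the scaling solution in Sec. IV, treat the evolution after a quench in Sec. V, and list open questions in Sec. VI.

## II. Kinetic theory

### A. Effective coupling

Consider $N$ equally populated Bose fields of mass $m$, with total density $\rho$ and $U(N)$-symmetric contact coupling $g$. We set $\hbar=1$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. At next-to-leading order in $1/N$, large occupation numbers obey [2,9,10]

$$\partial_tn_1=N\!\int_{\mathbf k_2\mathbf k_3\mathbf k_4}\!(2\pi)^4\delta^{(4)}\,|g_{\rm eff}|^2\,[n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4)].\tag{1}$$

Here $\delta^{(4)}$ enforces momentum and energy conservation, and $g_{\rm eff}=(1/g+\Pi)^{-1}$. We work far below the healing momentum $k_\Xi$, where $1/g$ drops out.

Let $\mathbf q=\mathbf k_3-\mathbf k_1$, and let $u$ and $u'=u+q$ be the components of $\mathbf k_1$ and $\mathbf k_3$ along $\mathbf q$. In terms of the distribution $\varrho$ of one momentum component, normalized to $\rho$, the bubble is

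$$\Pi=\frac mq\int dk\,\varrho(k)\Big[\frac1{k-u-i0}-\frac1{k-u'-i0}\Big].$$

We evaluate it on the normalized coherence function $g^{(1)}(r)=\exp(-k_\Lambda r)$ predicted in Ref. [11]. Then $\varrho$ is a Lorentzian, $\Pi=-m\rho/[(u+ik_\Lambda)(u'+ik_\Lambda)]$, and

$$|g_{\rm eff}|^2=\frac{(u^2+\sigma)(u'^2+\sigma)}{(m\rho)^2},\qquad \sigma=k_\Lambda^2.\tag{2}$$

For $\sigma=0$ this is the universal coupling $|\varepsilon_q^2-\omega^2|/(2\rho\varepsilon_q)$ of Refs. [8,9], where $\omega$ is the energy transfer and $\varepsilon_q=q^2/2m$. For $\sigma>0$ it saturates below $k_\Lambda$.

The cutoff is determined from the evolving distribution:

$$\sigma=\theta/I,\qquad I=\langle k^{-2}\rangle=\int_0^\infty r\,g^{(1)}(r)\,dr.\tag{3}$$

The choice $\theta=1$ is exact for an exponential $g^{(1)}$. We allow any constant $\theta\ge0$.

### B. Isotropic equation

Let $e=k^2$. For isotropic $n$, the integral in (1) reduces to $Nm/(32\pi^3k_1)\int de_3\,de_4\,dq$. The transfer $q$ must lie in both $[|k_1-k_3|,k_1+k_3]$ and $[|k_2-k_4|,k_2+k_4]$. These intervals are nested, and the narrower one belongs to the pair containing the smallest energy $x$.

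For that pair, write $u'=(u^2+d)^{1/2}$ with $d=|e_1-e_3|$ and $|u|\le\sqrt x$. Then $|dq|=(1-u/u')\,du$, and the odd part integrates to zero. Under symmetrization in $3\leftrightarrow4$, the two values of $d$ add up to $X-x$, where $X$ is the largest energy.

Normalizing $\int\sqrt e\,n\,de=1$ and absorbing $\pi/(Nm)$ into $t$, we obtain

$$\sqrt{e_1}\,\partial_tn_1=Q[n]=\frac12\iint de_3\,de_4\,W(x,X)\,[n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4)],\tag{4}$$

where $e_2=e_3+e_4-e_1$ and

$$W(x,X)=p(x)(X-x)+\sqrt x\,\big(\tfrac25x^2+\tfrac43\sigma x+2\sigma^2\big),\qquad p(x)=\sqrt x\,\big(\tfrac x3+\sigma\big).\tag{5}$$

We set $W=0$ for $x\le0$. The symbols $c$, $C$, $\lesssim$ and $\asymp$ involve positive constants that depend on $\theta$ and, for the initial value problem, on the data. In particular, $W\asymp p(x)(X+\sigma)$.

With the number measure $d\mu=\sqrt e\,n\,de$, define

$$L(R)=\int\min(e,R)\,d\mu,\qquad E(R)=\int_0^Re\,d\mu,\qquad H(R)=\int_0^RE(r)\,dr,$$

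$$F(R)=\int_R^\infty n\,de,\qquad B(R)=\int_R^\infty F(r)^2dr,\qquad F_0=F(0).$$

The function $L$ is concave, and $L'(R)=\mu([R,\infty))\le L(R)/R$. The Cauchy–Schwarz inequality gives the first two of the following bounds, and splitting $L(r)$ at $e=s$ gives the third:

$$F_0^2\le I,\qquad L(R)\ge\frac1{I+1/R},\qquad E(s)\ge L(r)-\frac rsL(s).\tag{6}$$

We will often use the consequence $\sigma F_0^2\le\theta$.

### C. Statement of results

**Result 1 (scaling solution).** *Let $\theta>0$. There is a bounded, strictly positive, normalized function $f\in C[0,\infty)\cap C^1(0,\infty)$ such that*

$$n(e,t)=t^{3/2}f(te)$$

*solves (3) and (4). Its tail satisfies $\int_R^\infty\sqrt e\,f\,de\asymp R^{-1/2}$ for $R\ge1$.*

This is a fixed point with $\alpha=3/2$ and $\beta=1/2$. The fraction of particles above momentum $k$ decays as $1/k$, which is $\kappa=4$ in cumulative form. For such a tail, the terms of $Q$ are to be grouped as in Sec. III C.

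For the initial value problem, a *solution* is a nonnegative, normalized $n$ that solves (3) and (4) in $L^1(de)$, with $\|n\|_\infty$ and $\int e^2d\mu$ locally bounded in time.

**Result 2 (evolution after a quench).** *Every bounded, normalized $n_0\ge0$ with finite second moment has a global solution. Suppose that one of the following holds.*

*(a) $\theta\ge0$, and $n_0$ is bounded below by a positive constant near $e=0$. Set $\lambda(t)=\ln(2+t)$.*

*(b) $\theta=0$, and $\sqrt e\,n_0(e)\exp(K_0e)$ is nondecreasing for some $K_0$. Set $\lambda(t)=1$.*

*Then every solution satisfies, for all $R>0$ and $t\ge1$,*

$$c\min\Big\{R,\sqrt{R/t},\,1\Big\}\le L(R,t)\le C\min\Big\{R,\sqrt{\lambda(t)R/t},\,1\Big\}.\tag{7}$$

Case (a) includes the usual box initial condition, and case (b) includes a box with an exponential edge. The bounds have three consequences.

- A fixed fraction of the particles stays at $k\gtrsim t^{-1/2}$, and all but a fraction $\eta$ lie at $k\lesssim\eta^{-1}(\lambda/t)^{1/2}$. Hence $\beta=1/2$.
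- A fixed fraction of the energy stays at $k\lesssim t^{1/2}$, and all but a fraction $\eta$ lies at $k\gtrsim\eta\,(t/\lambda)^{1/2}$. Hence $\beta'=-1/2$.
- In between, $L$ agrees within a factor $C\sqrt\lambda$ with that of $n=t^{-1/2}k^{-4}$. Hence $\kappa=4$.

## III. Properties of the scattering integral

### A. Convex test functions

The symmetries of (4) give

$$\int\varphi\,Q\,de=\frac12\iiint Wn_1n_2n_3\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,de_1de_2de_3 .$$

Order the three energies as $x<y<z$, and put $a=y-x$ and $b=z-y$. Then $\int\varphi\,Q=\int_{x<y<z}n(x)n(y)n(z)\,G_\varphi$, where

$$G_\varphi=W(x,z+a)D_+-W(x,z)D_-+W(x-b,z)D_0,\tag{8}$$

$$\begin{aligned}D_+&=\varphi(x)+\varphi(z+a)-\varphi(y)-\varphi(z),\\ D_-&=\varphi(x)+\varphi(z)-\varphi(y)-\varphi(x+b),\\ D_0&=\varphi(x-b)+\varphi(z)-\varphi(x)-\varphi(y).\end{aligned}$$

Since $W$ is linear in its second argument and $x+b=z-a$, this equals

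$$G_\varphi=p(x)\,a\,D_++W(x,z)\,[\varphi(z+a)+\varphi(z-a)-2\varphi(z)]+W(x-b,z)D_0.\tag{9}$$

All three terms are nonnegative for convex $\varphi$. In particular, $L(R,t)$ is nonincreasing in time.

The first term of (9) is absent for the bare coupling. Take $\varphi=(R-e)_+$ and keep only this term, on the region $x<R<y$. There $D_+=R-x$ and $a\ge y-R$. Using $\iint_{R<y<z}(y-R)\,n(y)n(z)=B(R)/2$, we obtain the flux inequality

$$P(R):=\int(R-e)_+\,Q\,de\ \ge\ \tfrac16\,B(R)H(R).\tag{10}$$

The same identity, with $y\le\sqrt{yz}$, shows that $B(0)\le1$.

### B. Upper bounds on the fluxes

First take $\varphi=1_{e<R}$ in (9). The first term vanishes unless $x<R$. The second vanishes unless $x+b<R$, which implies $z\le y+R$. The third vanishes unless $0<x-b<R$, which implies $z\le2y$. Therefore

$$|G_\varphi|\lesssim(R+\sigma)\sqrt x\,(y+\sigma),\qquad\Big|\int_0^RQ\,de\Big|\lesssim R+\sigma.\tag{11}$$

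The second bound follows from $y\le\sqrt{yz}$ and $\sigma F_0^2\le\theta$.

Next take $\varphi_R=R^2/(e+R)$ with $R\ge\sigma$. Its second differences obey

$$\varphi_R(e)+\varphi_R(e+s+s')-\varphi_R(e+s)-\varphi_R(e+s')\lesssim\varphi_R(e)\min(1,s/R)\min(1,s'/R).$$

We also have $p(e)\varphi_R(e)\lesssim R\sqrt e\,\min(e+\sigma,R)$. These two facts bound the first term of (9), and for $z\le2y$ also the other two, by

$$C R^{-1}\sqrt{xyz}\,\min(x+\sigma,R)\min(y,R)\min(z+\sigma,R).$$

For $z>2y$ the third term vanishes. The second is then $\lesssim p(x)(z+\sigma)y^2R^2/(z+R)^3$, which obeys the same bound. By (6), $\sigma\lesssim L(R)$, so that

$$0\le\int\varphi_R\,Q\,de\lesssim L(R)^3/R\qquad(R\ge\sigma).\tag{12}$$

Now put $\ell=R-\int\varphi_R\,d\mu$, which lies between $L(R)/2$ and $L(R)$. If $\ell<R/(2+2\theta)$, then (6) forces $R>\sigma$, and (12) gives $\partial_t(R/\ell^2)\le C$. Hence

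$$L(R,t)\ge c\min\big\{L(R,0),\sqrt{R/t}\big\}.\tag{13}$$

### C. Gain term and growth rate

Write $Q=\sqrt e\,(\Gamma+Un)$, where $\Gamma\ge0$ is the term containing $n_2n_3n_4$. By symmetry we may restrict that term to $e_3\le e_4$. There $X^2\le2e_4(e+e_2)$ and $x(e+e_2)\le2ee_2$, so

$$\Gamma(e)\lesssim(e+\sigma)\iint_{e_3\le e_4}(\sqrt{e_2e_4}+\sigma)\,n_2n_3n_4\,de_2de_4\lesssim(e+\sigma)\|n\|_\infty.\tag{14}$$

The remaining terms give $U(e)=e^{-1/2}\iint_{y<z}n(y)n(z)\,v$, where, with $b=z-y$,

$$v=\begin{cases}p(e)(y-e)-W(e-b,z),&e<y,\\ -p(y)(e-y)-W(e-b,z),&y<e<z,\\ W(y+z-e,e)-W(y,e+b)-W(y,e),&z<e.\end{cases}\tag{15}$$

One reads off $|v|\lesssim\sqrt e\,(e+\sigma)(y+e+\sigma)$ and $v\lesssim\sqrt e\,(e+\sigma)(y+\sigma)$. Thus

$$|U(e)|\lesssim(e+\sigma)(1+eF_0^2),\qquad U(e)\lesssim e+\sigma.\tag{16}$$

In this form $Q$ converges absolutely for every bounded, normalized $n$. We use it as the definition of $Q$ when $\int e\,n\,de=\infty$. It is the limit obtained by cutting off $n$ at high energy and removing the cutoff. By (11), Eq. (9) remains valid for test functions of bounded variation and bounded support.

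## IV. Scaling solution

Let $\theta>0$. The ansatz of Result 1 turns (4) into

$$(e^{3/2}f)'=Q[f],\qquad\sigma=\theta/I[f].\tag{17}$$

### A. Truncated problem

Fix $0\le\epsilon\le1/2$ and $\Omega\ge4$. Let $Q_\epsilon$ be defined with the kernel $W1_{x>\epsilon}$, and let $\chi=1_{[1,2]}$. We look for a bounded, normalized $f\ge0$ supported in $[\epsilon,\Omega]$, and a number $j\ge0$, such that

$$(e^{3/2}f)'=Q_\epsilon[f]+j\chi\quad\text{on }(\epsilon,\Omega),\qquad e^{3/2}f\big|_{e=\epsilon}=0,\tag{18}$$

with $\sigma=\theta/I[f]$. The source returns the particles lost beyond $\Omega$. The truncation only inserts indicator functions into the third term of (9) and into $W(e-b,z)$ and $W(y+z-e,e)$ in (15). The estimates (10), (11), (14) and (16) are unaffected.

For $\epsilon>0$, consider the closed convex set of normalized $\tilde f\ge0$ in $L^1(\epsilon,\Omega)$. On this set $Q_\epsilon$ is bounded and continuous in $L^1$, and $U\ge-U_0$ for some $U_0>0$. Given $\tilde f$, solve

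$$(e^{3/2}f)'+U_0\sqrt e\,f=Q_\epsilon[\tilde f]+U_0\sqrt e\,\tilde f+j\chi,\qquad f(\epsilon)=0.$$

The right side is nonnegative, so $f\ge0$. Moreover $\int_\epsilon^\Omega Q_\epsilon\le0$, because $Q_\epsilon$ has total integral zero and is nonnegative beyond $\Omega$. For $j=0$ the particle number of $f$ is therefore at most one, and a unique $j\ge0$ normalizes it. The map $\tilde f\mapsto f$ is continuous, and its range is bounded in $W^{1,1}$. Schauder's theorem gives a solution of (18).

All solutions of (18) satisfy three estimates, uniformly in $\epsilon$ and $\Omega$.

*Pointwise bound.* Testing with $(R-e)_+$ for $R\le\Omega$ gives

$$E(R)=P(R)+j\int(R-e)_+\chi\,de.\tag{19}$$

Hence $j\le E(\Omega)/(\Omega-2)\le2$. Integrating (18) and using (11), we find

$$f(e)\lesssim(e+\sigma)\,e^{-3/2}.\tag{20}$$

*Bound on $I$.* By (14) and (16), $\Gamma+Uf\le C_1(e+\sigma)\|f\|_\infty$ with $C_1\ge1$. Put $e_0=1/(4C_1)$. If $\sigma\le e_0$, integrating (18) gives $f\le\|f\|_\infty/3$ on $[\epsilon,e_0]$. The supremum is then controlled by (20), so $I\le2\|f\|_\infty+1\le C$. If $\sigma>e_0$, then $I<\theta/e_0$. In both cases

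$$I\le C,\qquad\int_0^rf\,de\le C\sqrt r,\qquad\mu([0,r])\le Cr.\tag{21}$$

*Tail bound.* Since $H'=E$, and $B=0$ beyond $\Omega$, Eqs. (10) and (19) give

$$\int_r^RB\le6\ln\frac{H(R)}{H(r)}.\tag{22}$$

The function $B$ is nonincreasing, $H(R)\le R^2$, and $\mu([2R,4R])\le2\sqrt R\,F(2R)\le2\sqrt{B(R)}$. Summing over dyadic intervals shows that

$$H(r)\ge c\quad\Longrightarrow\quad\mu([R,\infty))\lesssim\sqrt{\ln(2+R)/R}\quad\text{for }R\ge4r.\tag{23}$$

### B. The infrared plateau

Define $\gamma=\tfrac32-\tfrac12\sigma B(0)$.

**Lemma.** *Let $f_i$ solve (18) with $\epsilon_i\to0$, $\Omega_i\to\Omega_\infty\le\infty$, and $\sigma_i$ bounded. Along a subsequence, the $f_i$ are uniformly bounded and converge almost everywhere to a function $f$ that is positive on $(0,\Omega_\infty)$. Moreover, $I[f_i]\to I[f]$ and $\lim\gamma_i>0$.*

In the proof, constants may depend on $\sup\sigma_i$. We drop the index $i$ when estimating a single solution.

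We first show that

$$U(e)=\tfrac12\sigma B(0)+O(e^{1/4}),\qquad\epsilon<e\le1.\tag{24}$$

The term $p(e)(y-e)$ in (15) contributes $\tfrac12(\tfrac e3+\sigma)B(e)=\tfrac12\sigma B(0)+O(e)$. Pairs with $y<e$ contribute $O(\sqrt e)$, by (21). The remaining term is bounded by

$$C\int dy\,f(y)\,(1+y)\int_y^{y+e}f .$$

We use (21) for $y\le\sqrt e$ and (20) for $y>\sqrt e$. This gives $(1+y)\int_y^{y+e}f\lesssim e^{1/4}(1+\sqrt y)$, and (24) follows.

On $(\epsilon,1)$ the equation now reads $ef'=[-\gamma+O(e^{1/4})]f+\Gamma$. The error is integrable against $de/e$. For $\epsilon\le s<e\le1$ with $s>0$, we thus have

$$f(e)\asymp\Big(\frac se\Big)^\gamma f(s)+\int_s^e\Big(\frac{s'}e\Big)^\gamma\Gamma(s')\frac{ds'}{s'}.\tag{25}$$

We also need a refinement of (14). For $e\le1$ and $0<r<1$,

$$\Gamma(e)\le C\sqrt r\,\|f\|_\infty+C_r.\tag{26}$$

Where $e_3\ge r$, we bound $f_3$ by (20). Where $e_3<r$ and $e_4\le2$, we bound $f_2$ by $\|f\|_\infty$ and apply (21) to the $e_3$ integral. Where $e_3<r$ and $e_4>2$, we have $e_2\ge1$ and hence $\sqrt{e_2}f_2\lesssim1$. This proves (26).

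If $\gamma\ge\gamma_0>0$, let $s\to\epsilon$ in (25). With $r$ small, (26) and (20) then give $\|f\|_\infty\le C(\gamma_0)$. If $\gamma\le1/4$, the first term of (25) gives $f(s)\lesssim s^{-1/4}f(1)$. In either case, $f_i\lesssim e^{-1/4}$ on $(0,1]$.

By (11), (16) and $\Gamma\ge0$, the functions $e^{3/2}f_i$ have locally uniformly bounded variation. Helly's theorem gives a pointwise convergent subsequence, along which we may assume that $\sigma_i$ and $\gamma_i$ converge. The bound near zero, together with $\int_R^\infty d\mu/e\le1/R$, yields $I[f]=\lim\theta/\sigma_i>0$. In particular, $f\ne0$.

By Fatou's lemma, $(e^{3/2}f)'\ge\sqrt e\,(\Gamma[f]-Cf)$ locally on $(0,\Omega_\infty)$, in the sense of distributions. Hence $f>0$ to the right of the lower end $e_*$ of its support. If $e_*$ were positive, collisions with $e_2,e_3,e_4$ slightly above $e_*$ would make $\Gamma$, and therefore $f$, positive slightly below $e_*$. Thus $e_*=0$.

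Restricting the gain integral to $e_3,e_4\in[1,2]$ now shows that $\Gamma_i\ge c$ on $(\epsilon_i,1]$ for large $i$. If $\lim\gamma_i\le0$, the integral in (25) would force $f_i(1)\to\infty$, contradicting (20). So $\lim\gamma_i>0$, and the uniform bound $C(\gamma_0)$ applies. ∎

### C. Removing the cutoffs

First let $\epsilon\to0$ at fixed $\Omega$. Since $\sigma\le\theta\Omega$, the Lemma applies. The limit is a bounded solution $f_\Omega$ of (18) with $\epsilon=0$, and it satisfies

$$\sigma B(0)<3.\tag{27}$$

To bound $\sigma$ uniformly in $\Omega$, we need a lower bound on $B(0)$. Let $r$ be the median of $\mu$. By (21), $\mu([0,c])\le1/4$. Hence $r\ge c$ and $H(2r)\ge cr/4$. By (23), there is a constant $K$ with $\mu([Kr,\infty))\le1/4$. It follows that

$$B(0)\ge rF(r)^2\ge\frac{\mu([r,Kr])^2}{K}\ge\frac1{16K}.$$

Equation (27) therefore bounds $\sigma$, and the Lemma applies again as $\Omega\to\infty$. Its limit $f$ is positive, so $H(1)\ge c$ along the sequence. By (23), no particles escape to infinity. Consequently $j\to0$ and $f_\Omega\to f$ in $L^1((1+\sqrt e)\,de)$. The bound (11) lets us pass to the limit in the weak form, so $f$ is a normalized solution of (17).

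The equation makes $f$ continuous on $(0,\infty)$. Dominated convergence then makes $\Gamma$ and $U$ continuous on $[0,\infty)$. Hence $f\in C^1(0,\infty)$ and, since $f$ is bounded,

$$f(0^+)=\Gamma(0)/\gamma\in(0,\infty).$$

### D. The tail exponent

The limit satisfies $E=P$, and thus also (22) and (23). The function $\varphi_R$ is a positive superposition of the functions $(r-e)_+$, so (13) applies to the scaling solution. For this solution $L(R,t)\to R$ as $t\to0$. At $t=1$ we obtain

$$L(R)\ge c_0\min(R,\sqrt R).\tag{28}$$

For the upper bound, fix $0<\eta<1/4$. Let $R$ maximize $L(r)/r^{1/2+\eta}$. The maximum exists by (23), and $L(r)\le r$ implies $R\ge L(1)^4$. Put $Y=L(R)/\sqrt R\le\sqrt R$.

Stationarity at the maximum gives $\mu([R,\infty))\ge Y/(2\sqrt R)$. Maximality gives $\mu([256R,\infty))\le Y/(4\sqrt R)$. Thus $F(R)\gtrsim Y/R$, and (22) yields

$$Y^2\lesssim\int_{R/4}^{R/2}B\le6\ln\frac{H(R/2)}{H(R/4)}\le6\ln\frac{8Y\sqrt R}{E(R/8)}.$$

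Set $\sqrt r=c_0\sqrt R/(16Y)$. If $r\ge1$, then (6) and (28) give $E(R/8)\gtrsim\sqrt R/Y$, so $Y^2\lesssim\ln(CY^2)$. If $r<1$, then $\mu([R,\infty))\ge c_0/32$, which bounds $R$. In both cases $Y$ is bounded independently of $\eta$.

Letting $\eta\to0$, we find $L(r)\lesssim\sqrt r$ for all $r$. With (28) and concavity, this gives $L'(R)\asymp R^{-1/2}$ for $R\ge1$. Result 1 is proved.

## V. Bi-directional evolution after a quench

### A. Global solutions

Let $\mathcal E=\int e\,d\mu$ be the conserved energy. Then $\sigma\le\theta\mathcal E$ and $M:=\int(e+\sigma)n\,de\le C$. The bound $W\lesssim p(x)(X+\sigma)$ gives, without using any cancellation,

$$\frac1{\sqrt e}\iint Wn_3n_4\lesssim M^2,\qquad\|\partial_tn\|_{L^1}\lesssim(1+\theta)M.\tag{29}$$

Thus $\|n\|_\infty$ grows at most exponentially, and $F_0\lesssim1+t$. For $\varphi=e^2$, each term of (8) is $\lesssim p(x)(z+\sigma)yz$. The second moment therefore also grows at most exponentially.

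With the kernel $W1_{X<\Omega}$ and truncated, renormalized data, (4) is a locally Lipschitz differential equation in $L^\infty(0,\Omega)$. It preserves positivity, particle number and energy, and it obeys the above bounds uniformly in $\Omega$. A subsequence converges weak-$*$ at every time. The sup bound makes $I$ converge, and the moment bound makes the weak form converge. This gives a global solution.

The lower bound in (7) follows from (13). Since $L\le\min(R,\mathcal E)$, the upper bound amounts to $tA(t)^2\lesssim\lambda(t)$, where

$$A(t)=\max_{R>0}L(R,t)/\sqrt R$$

is nonincreasing. We prove this by limiting how long $A$ can remain nearly constant.

### B. Stalled evolution

Suppose that $t_1<t_2$ and $A(t_2)\ge(1-\delta)A(t_1)$, with $\delta\le1/2$. Write $A=A(t_1)$, let $R$ be a maximizer at time $t_2$, and put $m_*=A/\sqrt R\le2$.

We measure energy in units of $R$ and particle number in units of $m_*$, and use the time $\tau=A^2(t-t_1)\in[0,T]$. Equation (4) keeps its form. In these units, with $d\nu=p\,n\,de$,

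$$L(r)\le\sqrt r,\qquad L(1)\ge1-\delta,\qquad\sigma\le C,\qquad\nu([0,r])\lesssim\sqrt r.\tag{30}$$

The last two bounds follow in the original units from (6), which gives $I\ge1/(4A^2)$, and from $\mu([0,r])\le\sqrt{rI}$.

We claim that for every $\eta>0$ there are $\delta$ and $T_0$ such that, for $T_0\le\tau\le T$ and $J=[1-\eta,1+\eta]$,

$$|\mu(J)-1|\le\eta,\qquad\mu([\tfrac18,\infty)\setminus J)\le\eta,\qquad\nu([0,2]\setminus J)\le\eta.\tag{31}$$

To prove this, take the strictly convex function $\varphi=-e/(1+e)$. Its integral increases by at most one. At some $\tau_0\le T_0$, the first term of (9) therefore has integral at most $1/T_0$.

Consider any sequence with $\delta\to0$ and $T_0\to\infty$. By (30), a subsequence of the measures $\mu(\tau_0)$ converges vaguely on $(0,\infty)$, and the functions $L$ converge to that of the limit. The weight $x^{3/2}aD_+$ is continuous and positive for $0<x<y\le z$. The limit is thus a single atom. The conditions $L(1)=1$ and $L(r)\le\sqrt r$ force it to have unit mass and to sit at $e=1$.

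For $\tau\ge\tau_0$, concavity and monotonicity give

$$(1-\delta)\min(r,1)\le L(r,\tau)\le L(r,\tau_0)\to\min(r,1).$$

The derivatives $\mu([r,\infty))$ then converge for $r\ne1$, uniformly in $\tau\ge\tau_0$. With (30), this proves (31).

### C. Instability of a thin shell

A stalled solution is thus a thin energy shell. We now show that its width grows exponentially.

Fix a smooth $\psi\ge0$ with $\psi(\xi)=\xi^2$ for $|\xi|\le1/4$ and $\psi(\xi)=0$ for $|\xi|\ge1/2$. Define

$$V(\tau)=\min_{|s-1|\le1/16}\int\psi(e-s)\,d\mu,\qquad S(\tau)=\iint_{x<y\le1/8}p(x)(y-x)^2n(x)n(y).$$

Let $s$ be a minimizer and $\varphi=\psi(\cdot-s)$. By (31), $V\lesssim\eta$ and $|s-1|\lesssim\sqrt\eta$. For small $\eta$, the support of $\varphi$ lies in $(2/5,8/5)$, and $\int\varphi'd\mu=0$.

Let $\bar e$ be the mean of $\mu$ on $J$, and set $V_{\rm in}=\int_J(e-\bar e)^2d\mu$ and $V_{\rm out}=\int_{J^c}\varphi\,d\mu$. Since $\varphi'^2\lesssim\varphi$, the condition $\int\varphi'd\mu=0$ gives $(\bar e-s)^2\lesssim\eta V_{\rm out}$. Hence $V\le V_{\rm in}+2V_{\rm out}$.

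We split $\int\varphi\,Q$ into four classes of triples. All constants are independent of $\eta$.

1. *Triples with $y\le1/8$.* Here $\varphi(x)=\varphi(y)=0$, and the third term of (9) vanishes. For $z\in J$, the first two terms give $G_\varphi\ge p(x)a^2/2$. For other $z$, we have $|G_\varphi|\lesssim p(x)a^2\,1_{[1/4,2]}(z)$. By (31), this class contributes at least $cS$.

2. *Triples with $y>1/8$ and at most one energy in $J$.* Here
$$G_\varphi\ge-Cp(x)\,y\,[\varphi(x)+\varphi(y)+\varphi(z)].$$
For $z\le2y+2$, this holds because each kernel in (8) is $\lesssim p(x)y$. For larger $z$, only the first term of (9) survives. The right side vanishes for $x\ge2$, and the weight $p(x)y\,n(x)n(y)n(z)$ is dominated by $d\nu\,d\mu\,d\mu$. The variable carrying $\varphi$ gives $O(V)$. At least one of the other two lies outside $J$ and gives a factor $\eta$. The contribution is at least $-C\eta V$.

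3. *Triples with exactly two energies in $J$.* Suppose first that $y,z\in J$. Apart from multiples of $\varphi(y)$ and $\varphi(z)$, Eq. (8) consists of $W(x,z+a)[\varphi(x)+\varphi(z+a)]$ and
$$W(x,z)[\varphi(x+b)-\varphi(x)]+W(x-b,z)[\varphi(x-b)-\varphi(x)].$$
The last expression vanishes for $x\le1/4$ and is otherwise $O(b^2)$. Since $b^2\le2\varphi(y)+2\varphi(z)$, we get $G_\varphi\ge c\varphi(x)-Cp(x)[\varphi(y)+\varphi(z)]$. If instead $x,y\in J$, then $x-b>1/4$ whenever $\varphi(z)\ne0$, and (9) gives $G_\varphi\ge c\varphi(z)-C[\varphi(x)+\varphi(y)]$. The contribution is at least $cV_{\rm out}-C\eta V$.

4. *Triples inside $J$.* The function $\varphi$ is quadratic at all energies involved, and (9) gives $G_\varphi\ge c(a^2+b^2)$. The contribution is at least $cV_{\rm in}$.

The function $V$ is locally Lipschitz. Wherever it is differentiable, its derivative equals $\int\varphi\,Q$ at a minimizer. Fixing $\eta$ small, and with it $\delta$ and $T_0$, we obtain

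$$dV/d\tau\ge c\,(V+S)\qquad(T_0\le\tau\le T).$$

Suppose that $V+S\ge s_*$ on this interval. Then $V$ exceeds $cs_*$ after one time unit and grows exponentially afterwards. Since $V\lesssim1$,

$$A(t_1)^2(t_2-t_1)=T\lesssim\ln(2+1/s_*).\tag{32}$$

### D. Box-like initial conditions

Assume (a) and put $t_*=2+t_2$. We return briefly to the original units. Equation (13) gives $A^2\gtrsim1/t_*$. Together with $A\sqrt R/2\le L(R,t_2)\le\min(R,\mathcal E)$, this yields $1/t_*\lesssim R\lesssim t_*$.

The integral $\int(r-e)_+d\mu$ is nondecreasing in time, so $\mu([0,r])\gtrsim r^{3/2}$ for small $r$. On the other hand, $\mu([0,r^4])\le r^2F_0\lesssim r^2t_*$. Hence

$$\mu([r^4,r])\gtrsim r^{3/2}\qquad\text{for }r\le c\,t_*^{-2},\ t\le t_2.$$

In $S$, place $y$ in the window with $r=ct_*^{-2}$, and $x$ in the window with $r$ replaced by $r^4/2$. After rescaling, this gives $S\gtrsim t_*^{-C}$. By (32), $T\lesssim\ln t_*$.

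Now divide $[0,t]$ into the intervals on which $(1-\delta)^{-i}\le A(\cdot)/A(t)<(1-\delta)^{-i-1}$, for $i=0,1,\dots$. The $i$th interval has length $\lesssim(1-\delta)^{2i}A(t)^{-2}\ln(2+t)$. Summing over $i$ proves (7) in case (a).

### E. Universal coupling: removing the logarithm

Assume (b), so that $W=x^{3/2}(5X+x)/15$. Let $\mathcal C_K$ be the cone of functions $h\ge0$ for which $h(e)\exp(Ke)$ is nondecreasing. We show that, in the original units,

$$h(t):=\sqrt e\,n(t)\in\mathcal C_{K_0+Ct}.\tag{33}$$

With the other two factors of $n$ frozen, the equation is linear, $\partial_th=\mathcal Gh+Uh$, where

$$\mathcal Gh(e)=\iint1_{e_4\ge e_3}\frac W{\sqrt{e_4}}\,n_2n_3\,h(e_4)\,de_2de_3,\qquad e_4=e+e_2-e_3.$$

The kernel is nondecreasing in $e$, because $\partial_e\ln W\ge1/(2e_4)$ in each of three cases:

- If the smallest energy is $e$, then $\partial_e\ln W\ge3/(2e)$.
- If it is $e_3$, then $\partial_e\ln W=1/(e_4+e_3/5)$.
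- If it is $e_2$, then $\partial_e\ln W=1/(e+e_2/5)$, and $e+e_2\le2e_4$.

Thus $\mathcal G$ preserves every $\mathcal C_K$.

Next, $v$ in (15) is continuous in $e$, and $|\partial_e(v/\sqrt e)|\lesssim\sqrt{yz}$. For the term $W(e-b,z)$ this uses $(e-b)/e\le y/z$, and the other terms are immediate. Hence $|\partial_eU|\le C$. Every term of the Duhamel series in $\mathcal G$ therefore lies in $\mathcal C_{K_0+Ct}$.

The difference between $h$ and the sum of this series lies between $0$ and $h$. It solves the linear equation with zero initial data. On integration over $e$, the loss part of $U$ dominates $\mathcal G$, and the rest of $U$ is bounded by (29). Gronwall's inequality shows that the difference vanishes, which proves (33).

Return to the units of Sec. V B and put $Y^2=2+A^2(1+t_2)$. By (33), the density of $\mu$ on $J$ is $\lesssim1+Y^2/m_*^2$. Therefore

$$V\ge V_{\rm in}\gtrsim(1+Y^2/m_*^2)^{-2}.\tag{34}$$

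For small $m_*$ we use $S$ instead. Equation (13) gives $L(r)\gtrsim\sqrt r/Y$ for $m_*^2/Y^2\le r\le1$. Taking $r=cs/Y^2$ in (6), we get $E(s)\gtrsim\sqrt s/Y^2$ for $Cm_*^2\le s\le1$. Since also $E(r)\le\sqrt r$, it follows that

$$\mu([cs/Y^4,s])\gtrsim Y^{-2}.$$

If $m_*\le c'Y^{-2}$ with $c'$ small, two separated windows of this kind fit below $1/8$, so $S\gtrsim Y^{-C}$. Otherwise (34) gives $V\gtrsim Y^{-12}$. In both cases (32) yields $T\lesssim\ln Y$.

The summation of Sec. V D now gives $tA(t)^2\lesssim\ln(2+tA(t)^2)$ for $t\ge1$. Hence $tA(t)^2\le C$, which completes the proof of Result 2.

## VI. Outlook

We have shown that the kinetic theory defined by (3) and (4) has a non-thermal fixed point, and that the exponents of Ref. [8] govern its solutions after a quench without any scaling assumption. Both results rest on the growth of the effective coupling with energy transfer, which produces the first term of (9).

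Several questions remain open. The bubble in (2) is self-consistent only through the scale $k_\Lambda$. Recomputing it from the full distribution, as is done numerically in Ref. [10], requires control of the resulting kernel that we have not established. We have not proved that the scaling function is unique or that solutions converge to it. The exponent $\kappa=4$ is obtained for integrated quantities, and we do not know whether the logarithm in case (a) is needed.

Finally, the results concern isotropic distributions within kinetic theory. In a real gas, the ultraviolet part of (7) applies only while the energy-carrying modes are highly occupied and lie well below $k_\Xi$. Including the crossover to the perturbative region is a natural next step.
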